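\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Ch}{\mathsf{Ch}_k}
\newcommand{\Smod}{\mathfrak{S}\mbox{-}\mathsf{mod}^{\mathrm{red}}_k}
\newcommand{\Sbimod}{\mathfrak{S}\mbox{-}\mathsf{bimod}^{\mathrm{red}}_k}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Val}{^{\mathrm{Val}}}
\newcommand{\bx}{\boxtimes_c}
\newcommand{\bv}{\boxtimes_c^{\mathrm{Val}}}
\newcommand{\Ibox}{I_{\boxtimes}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Wall}{\mathcal{W}^{\mathrm{conn}}}
\newcommand{\Ind}{\operatorname{Ind}}
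\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\renewcommand{\phi}{\varphi}

\title{Protoperads through partially commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Species, Properad, Protoperad, Heaps of pieces}

\begin{document}

\begin{abstract}
We give a short proof of Leray's theorem on protoperads: the connected composition product of reduced $\mathfrak{S}$-modules is monoidal, its free monoids exist and are described by walls, and induction to $\mathfrak{S}$-bimodules is exact, monoidal and preserves free monoids. We regard a protoperad as a family of associative algebras graded by set partitions. The free protoperad is then the top component of an algebra whose only relations say that generators with disjoint supports commute.
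\end{abstract}

\maketitle

\section*{Introduction}

Properads, introduced by Vallette \cite{Val07}, govern operations with several inputs and several outputs. For some of them, such as the properad of double Lie algebras, the generators and relations are induced along the diagonal maps $\mathfrak{S}_n\to\mathfrak{S}_n\times\mathfrak{S}_n\op$. Leray \cite{Ler22} introduced \emph{protoperads} to exploit this symmetry, and used them in \cite{Ler20} to show that the properad of double Poisson algebras is Koszul. His theory rests on the following result, of which we give a simpler proof.

\begin{thm*}[Leray; see Prop.~\ref{prop:monoidal} and Thms.~\ref{thm:ind}, \ref{thm:free}, \ref{thm:walls}, \ref{thm:commute}]
Let $k$ be any field.
\begin{enumerate}
\item The category $(\Smod,\bx,\Ibox)$ is symmetric monoidal. Its monoids are called \textbf{protoperads}.
\item The functor $\Ind:(\Smod,\bx)\to(\Sbimod,\bv)$ is exact and strong monoidal.
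\item There is a free protoperad functor $\scrF$. It is graded by weight and, naturally in $V$ and $S$,
\[
\scrF^\rho(V)(S)\cong\bigoplus_{W\in\Wall_\rho(S)}\ \bigotimes_{b\in W}V(S_b),
\]
where $\Wall_\rho(S)$ is the set of connected walls over $S$ with $\rho$ bricks.
\item There is a natural isomorphism of properads $\Ind\scrF(V)\cong\scrF\Val(\Ind V)$, where $\scrF\Val$ is the free properad functor.
\end{enumerate}
\end{thm*}

The long part of the original proof (we compare with the 2019 arXiv version of \cite{Ler22}) is (3). There, the free protoperad comes from Vallette's construction of free monoids in abelian monoidal categories \cite{Val09}. This requires split analytic functors, reflexive coequalizers and a sequential colimit of quotients of $(\Ibox\oplus V)^{\bx n}$. Representatives are then chosen level by level, in order to recognize walls. Part (4) is obtained by following $\Ind$ through the same construction.

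We use none of this. Lemma~\ref{lem:algebras} translates protoperads into ordinary associative algebras. The free object can then be defined by generators and relations, and its universal property is checked on generators. Walls are just the monomials of this algebra. From the theory of properads we take only the monoidal category $(\Sbimod,\bv)$, which is needed to state the theorem. No result about free monoids or free properads is assumed.

Several ingredients are known. The product $\bx$ already appears in the work of Aguiar and Mahajan \cite[Thm.~25]{AM13} on Hadamard products of free commutative monoids in species. Closest to our approach is \cite{Ler20}, where Leray notes that $\Sym P$ is a monoid for the Hadamard product when $P$ is a protoperad, and tests the Koszulness of binary quadratic protoperads on a family of associative algebras. He also remarks there that (4) is formal by adjunction; the mechanism is Kelly's doctrinal adjunction \cite{Kel74}. Walls are heaps of pieces in the sense of Viennot \cite{Vie86}, that is, elements of a partially commutative monoid of Cartier and Foata \cite{CF69}. Our contribution is to characterize protoperads by their algebras and to \emph{construct} the free protoperad from this characterization.

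\smallskip
\noindent\textsc{Section \ref{sec:walls} -- Bricks and walls.}
We identify walls with words modulo commutation.

\noindent\textsc{Section \ref{sec:product} -- The connected product of $\mathfrak{S}$-modules.}
We deduce (1) from the associativity of the join of partitions.

\noindent\textsc{Section \ref{sec:ind} -- Induction functor.}
We prove (2) by following the strands of a graph.

\noindent\textsc{Section \ref{sec:proto} -- Protoperads.}
We prove (3) and (4), which completes the proof of the theorem.

\noindent\textsc{Section \ref{sec:colours} -- Colours on walls.}
This independent complement gives a direct proof of another result of \cite{Ler22}, the acyclicity of the colouring complex.

\section*{Notation}

We write $\Fin$ for the category of finite sets and bijections, and $\Ch$ for that of chain complexes over $k$. Reduced $\mathfrak{S}$-modules are the functors $\Fin\op\to\Ch$ that vanish on $\varnothing$. Reduced $\mathfrak{S}$-bimodules are the functors $\Fin\times\Fin\op\to\Ch$ that vanish when either argument is empty. The letters $S$ and $E$ denote non-empty finite sets. Tensor products over unordered finite sets, and all rearrangements of factors, use the symmetry of $\Ch$. An \emph{algebra} is a unital associative differential graded algebra, and \emph{commute} is meant in the graded sense.

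Let $\Pi(S)$ be the set of partitions of $S$, with $\pi\leqslant\sigma$ when $\pi$ refines $\sigma$. The join $\vee$ is associative and commutative, and its unit is the partition $0_S$ into singletons. The top element of $\Pi(S)$ is $\{S\}$. For $\varnothing\ne B\subseteq S$, we write $[B]$ for the partition consisting of $B$ and singletons.

\section{Bricks and walls}\label{sec:walls}

\begin{defi}[Wall]
A \emph{wall} in $S$ is a finite poset $W$ whose elements $b$, called \emph{bricks}, carry non-empty supports $S_b\subseteq S$, subject to two conditions. Say that two bricks \emph{meet} if their supports intersect. Then:
\begin{enumerate}
\item[(a)] bricks that meet are comparable;
\item[(b)] if a brick covers another one, they meet.
\end{enumerate}
Walls are taken up to isomorphism preserving supports. We set $\K(W):=\bigvee_{b\in W}[S_b]$, and denote by $\Wall_\rho(S)$ the set of walls with $\rho$ bricks such that $\K(W)=\{S\}$.
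\end{defi}

Bricks with the same support form a chain, so a wall has no non-trivial automorphism. For $W$ non-empty, $\K(W)=\{S\}$ says that the supports cover $S$ and that any two bricks are joined by a sequence of meeting bricks. By (a) and (b), the latter condition means that the Hasse diagram is connected, as in \cite{Ler22}. The empty wall belongs to $\Wall_0(S)$ exactly when $|S|=1$.

\begin{rem}
Leray gives compatible total orders on the bricks containing each $s\in S$, and works with the partial order that they generate. This presupposes that there is no cycle, which is not automatic: take $\{1,2\}$, $\{2,3\}$, $\{1,3\}$ in cyclic order. With that condition understood, the two definitions agree.
\end{rem}

A word $(B_1,\dots,B_n)$ in non-empty subsets of $S$ defines a wall on $\{1,\dots,n\}$, whose order is generated by the pairs $i<j$ with $B_i\cap B_j\ne\varnothing$.

\begin{lem}[\cite{CF69,Vie86}]\label{lem:heaps}
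Every wall comes from a word. Two words give the same wall if and only if they are related by exchanges of adjacent disjoint letters.
\end{lem}

\begin{proof}
By (a) and (b), the words giving $W$ are the linear extensions of $W$. An exchange does not alter the wall. Conversely, take two linear extensions. The first brick of the second one is minimal in $W$. By (a), it meets none of the bricks that precede it in the first one. Move it to the front by exchanges, and conclude by induction on the number of bricks.
\end{proof}

\section{The connected product of \texorpdfstring{$\mathfrak{S}$}{S}-modules}\label{sec:product}

For a reduced $\mathfrak{S}$-module $P$ and $\pi\in\Pi(S)$, we set
\[
P(\pi):=\bigotimes_{B\in\pi}P(B),\qquad \Sym P(S):=\bigoplus_{\pi\in\Pi(S)}P(\pi).
\]

\begin{defi}[Connected composition product]
For reduced $\mathfrak{S}$-modules $P$ and $Q$,
\[
(P\bx Q)(S):=\bigoplus_{\pi\vee\tau=\{S\}}P(\pi)\otimes Q(\tau).
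\]
We put $\Ibox(S):=k$ if $|S|=1$, and $\Ibox(S):=0$ otherwise.
\end{defi}

The condition $\pi\vee\tau=\{S\}$ says that the wall with the two rows $\pi$ and $\tau$ is connected, so this is Leray's product.

We have $\pi\vee\tau=\sigma$ if and only if $\pi$ and $\tau$ refine $\sigma$ and their restrictions to each block $B$ of $\sigma$ have join $\{B\}$. Distributing tensor products over sums, we get
\begin{equation}\label{eq:key}
(P\bx Q)(\sigma)=\bigoplus_{\pi\vee\tau=\sigma}P(\pi)\otimes Q(\tau),
\qquad
\Ibox(\sigma)=\begin{cases}k&\text{if }\sigma=0_S,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{prop:monoidal}
The category $(\Smod,\bx,\Ibox)$ is symmetric monoidal.
\end{prop}

\begin{proof}
Repeated use of \eqref{eq:key} identifies any bracketing of $P_1\bx\cdots\bx P_n$, evaluated at $S$, with
\begin{equation}\label{eq:nfold}
\bigoplus_{\pi_1\vee\dots\vee\pi_n=\{S\}}P_1(\pi_1)\otimes\dots\otimes P_n(\pi_n).
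\end{equation}
The case $n=3$ gives the associator. A factor $P_i=\Ibox$ contributes only $\pi_i=0_S$, which gives the unit isomorphisms, and $\pi\vee\tau=\tau\vee\pi$ gives the symmetry. On each summand of \eqref{eq:nfold}, these maps only rearrange the factors $P_i(B)$ and delete factors $k$. So the coherence axioms follow from those of $\Ch$.
\end{proof}

\section{Induction functor}\label{sec:ind}

\subsection{Recollections on Vallette's product}

An \emph{$n$-level graph} from $E$ to $S$ has finite sets of edges $E_0=S,E_1,\dots,E_n=E$, and vertices on levels $1,\dots,n$. Each vertex $v$ of level $i$ has non-empty sets $\inp(v)\subseteq E_i$ and $\out(v)\subseteq E_{i-1}$. As $v$ runs through level $i$, these sets partition $E_i$ and $E_{i-1}$ respectively. Isomorphisms of graphs are the identity on $S$ and $E$. For reduced $\mathfrak{S}$-bimodules $M_1,\dots,M_n$, consider
\begin{equation}\label{eq:val}
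\Big(\bigoplus_{G}\ \bigotimes_{i=1}^n\ \bigotimes_{v\text{ of level }i}M_i(\out(v),\inp(v))\Big)\Big/\text{isomorphisms},
\end{equation}
where $G$ runs over the connected $n$-level graphs from $E$ to $S$.

For $n=2$, this is the definition of $(M_1\bv M_2)(S,E)$ in \cite[Sect.~1]{Val07}. For $n=3$, it is identified with each of the two bracketings by regarding the connected components of two consecutive levels as vertices; this defines the associator. The unit $\Ibox\Val$ is $k$ for $|S|=|E|=1$ and zero otherwise, and the unit isomorphisms erase a level decorated by $\Ibox\Val$. \emph{Properads} are the monoids of this monoidal category.

\subsection{Induction and restriction}

\begin{defi}[Functors $\Ind$ and $\Res$]
For $P$ in $\Smod$ and $M$ in $\Sbimod$, we set
\[
(\Ind P)(S,E):=\bigoplus_{\phi\in\Hom_\Fin(E,S)}P(E),\qquad (\Res M)(E):=M(E,E).
\]
Bijections $g:S\to S'$ and $h:E'\to E$ act on $\Ind P$ by $(\phi,p)\mapsto(g\phi h,P(h)p)$. The bijection $h$ acts on $\Res M$ by $M(h^{-1},h)$.
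\end{defi}

The functor $\Ind$ is left adjoint to $\Res$. Indeed, a map $\Ind P\to M$ restricts on the summands $\phi=\id$ to a map $f:P\to\Res M$, and every such $f$ extends uniquely, by $(\phi,p)\mapsto M(\phi,\id)f(p)$.

\begin{thm}\label{thm:ind}
The functor $\Ind:(\Smod,\bx)\to(\Sbimod,\bv)$ is exact and strong monoidal.
\end{thm}

\begin{proof}
The functor $P\mapsto(\Ind P)(S,E)$ is a direct sum of copies of $P\mapsto P(E)$, so $\Ind$ is exact. We also have $\Ind\Ibox=\Ibox\Val$.

Put $M_i=\Ind P_i$ in \eqref{eq:val} and expand. The summands are now indexed by connected graphs with a bijection $\inp(v)\to\out(v)$ at each vertex, and $v$ is decorated by $P_i(\inp(v))$. The bijections of level $i$ assemble into a bijection $\phi_i:E_i\to E_{i-1}$. Thus the edges line up in strands running from $E$ to $S$.

Rename each edge of $E_1,\dots,E_{n-1}$ by the element of $E$ at which its strand starts. This is the unique isomorphism to a graph with $E_1=\dots=E_n=E$ and $\phi_2=\dots=\phi_n=\id$. Such a graph amounts to a bijection $\phi=\phi_1:E\to S$ and to the partitions $\pi_i=\{\inp(v)\mid v\text{ of level }i\}$ of $E$. Two vertices lie on a common strand exactly when their blocks intersect. So the graph is connected exactly when $\pi_1\vee\dots\vee\pi_n=\{E\}$. We obtain an isomorphism $\Theta_n$ from \eqref{eq:val} to
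\[
\bigoplus_{\phi:E\to S}\ \bigoplus_{\pi_1\vee\dots\vee\pi_n=\{E\}}P_1(\pi_1)\otimes\dots\otimes P_n(\pi_n)=\Ind(P_1\bx\cdots\bx P_n)(S,E).
\]
It is natural in the $P_i$. Relabelling $S$ by $g$ and $E$ by $h$ replaces $\phi$ by $g\phi h$ and transports the partitions and decorations along $h$, so $\Theta_n$ is a map of bimodules.

Applying $\Theta_2$ to the components of two consecutive levels composes their bijections and replaces their partitions by the join. It keeps the strands and the decorations. Hence $\Theta_2(\Theta_2\bv\id)$ and $\Theta_2(\id\bv\Theta_2)$ both equal $\Theta_3$, which is the compatibility with the associators. A level decorated by $\Ind\Ibox$ has partition $0_E$, and erasing it also keeps the strands and the other decorations. This is the compatibility with the units.
\end{proof}

In particular, $\Ind$ sends protoperads to properads.

\section{Protoperads}\label{sec:proto}

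\subsection{Protoperads as families of algebras}

\begin{lem}\label{lem:algebras}
A protoperad structure on $P$ is the same as a family of algebra structures on the complexes $\Sym P(S)$, natural in $S$, such that:
\begin{enumerate}
\item[(i)] $1\in P(0_S)$ and $P(\pi)\cdot P(\tau)\subseteq P(\pi\vee\tau)$;
\item[(ii)] for each $\sigma\in\Pi(S)$, the following inclusion is a morphism of algebras:
\[
\bigotimes_{B\in\sigma}\Sym P(B)=\bigoplus_{\pi\leqslant\sigma}P(\pi)\ \subseteq\ \Sym P(S).
\]
\end{enumerate}
A map of $\mathfrak{S}$-modules $f$ between protoperads is a morphism of protoperads if and only if every $\Sym f(S)$ is a morphism of algebras.
\end{lem}

\begin{proof}
By \eqref{eq:key}, maps $\mu:P\bx P\to P$ and $\eta:\Ibox\to P$ give maps
\[
\bigotimes_{B\in\sigma}\mu(B):\bigoplus_{\pi\vee\tau=\sigma}P(\pi)\otimes P(\tau)\to P(\sigma),
\qquad
\bigotimes_{s\in S}\eta(\{s\}):k\to P(0_S).
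\]
These are a product and an element $1$ on $\Sym P(S)$, natural in $S$ and satisfying (i) and (ii). Conversely, (i) and (ii) force a product and an element $1$ to have this form, where $\mu(S)$ and $\eta(S)$ are their components with values in $P(\{S\})=P(S)$.

It remains to compare the axioms. Consider the associativity or a unit law for $\Sym P(S)$, or the compatibility of $\Sym f(S)$ with products or units. The component indexed by $\sigma$ of this identity is the tensor product, over the blocks of $\sigma$, of the corresponding identities for $\mu$, $\eta$ and $f$. So the latter imply the former, and the case $\sigma=\{S\}$ gives the converse.
\end{proof}

\subsection{The free protoperad}

Let $V$ be a reduced $\mathfrak{S}$-module.

\begin{defi}
Let $A(S)$ be the tensor algebra on $\bigoplus_{\varnothing\ne B\subseteq S}V(B)$, modulo the relations
\[
vw=(-1)^{|v||w|}wv\qquad\text{for } v\in V(B),\ w\in V(B'),\ B\cap B'=\varnothing.
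\]
We grade it by the commutative monoid $(\Pi(S),\vee)$, placing $V(B)$ in degree $[B]$, and by \emph{weight}, placing $V(B)$ in weight $1$. The relations are homogeneous for both gradings. We set
\[
\scrF(V)(S):=A(S)_{\{S\}},
\]
and denote by $\iota:V\to\scrF(V)$ the map given by the generators $V(S)$.
\end{defi}

\begin{thm}\label{thm:free}
The $\mathfrak{S}$-module $\scrF(V)$ is the free protoperad on $V$.
\end{thm}

\begin{proof}
\emph{The protoperad structure.} Let $\sigma\in\Pi(S)$. A monomial has degree $\leqslant\sigma$ if and only if each of its letters is supported in a block of $\sigma$, and the relations only permute letters. So $\bigoplus_{\pi\leqslant\sigma}A(S)_\pi$ is presented by these letters and the commutation relations among them. Since letters from different blocks commute, this is also a presentation of $\bigotimes_{B\in\sigma}A(B)$. Thus multiplication is an isomorphism of algebras
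\begin{equation}\label{eq:factor}
\bigotimes_{B\in\sigma}A(B)\ \xrightarrow{\ \cong\ }\ \bigoplus_{\pi\leqslant\sigma}A(S)_\pi .
\end{equation}
In degree $\sigma$, it reads $\scrF(V)(\sigma)\cong A(S)_\sigma$. Hence $\Sym\scrF(V)(S)=A(S)$, naturally in $S$. Condition (i) of Lemma~\ref{lem:algebras} holds by construction, and (ii) is \eqref{eq:factor}. So $\scrF(V)$ is a protoperad, in which the generator $v\in V(B)$ of $A(S)$ is $\iota(v)\otimes 1_{S\setminus B}$. Here $1_{S\setminus B}$ is the tensor product of the units over the points of $S\setminus B$.

\emph{The universal property.} Let $P$ be a protoperad and $f:V\to P$ a map of $\mathfrak{S}$-modules. For $v\in V(B)$ with $B\subseteq S$, put
\[
g_S(v):=f(v)\otimes 1_{S\setminus B}\ \in\ P([B])\subseteq\Sym P(S).
\]
If $B\cap B'=\varnothing$, then (ii) for $\sigma=[B]\vee[B']$ shows that the images of $V(B)$ and $V(B')$ commute. We therefore get morphisms of algebras $g_S:A(S)\to\Sym P(S)$. They are natural in $S$, and preserve the $\Pi(S)$-grading by (i). Let $\tilde f(S):\scrF(V)(S)\to P(S)$ be the component of $g_S$ of degree $\{S\}$; then $\tilde f\iota=f$.

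On the algebra \eqref{eq:factor}, the morphisms $g_S$ and $\bigotimes_{B\in\sigma}g_B$ agree on generators, so they are equal. Taking the components of degree $\sigma$, for all $\sigma$, gives $g_S=\Sym\tilde f(S)$. By Lemma~\ref{lem:algebras}, $\tilde f$ is a morphism of protoperads.

If $h$ is any morphism of protoperads with $h\iota=f$, then $\Sym h(S)$ is a morphism of algebras that agrees with $g_S$ on generators. So $h=\tilde f$.
\end{proof}

\begin{thm}[Description by walls]\label{thm:walls}
The weight $\rho$ part of the free protoperad is, naturally in $V$ and $S$,
\[
\scrF^\rho(V)(S)\cong\bigoplus_{W\in\Wall_\rho(S)}\ \bigotimes_{b\in W}V(S_b).
\]
\end{thm}

\begin{proof}
The tensor algebra is the sum of the complexes $V(B_1)\otimes\dots\otimes V(B_n)$ over all words. Let $W$ be the wall of such a word. Since $W$ has no automorphisms, the symmetry of $\Ch$ gives a canonical isomorphism from this summand to $\bigotimes_{b\in W}V(S_b)$. The relations identify, compatibly with these isomorphisms, the summands of two words that differ by an exchange of adjacent disjoint letters. By Lemma~\ref{lem:heaps}, we get
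\[
A(S)\cong\bigoplus_{W}\ \bigotimes_{b\in W}V(S_b),
\]
the sum being over all walls in $S$. The summand of $W$ has degree $\K(W)$ and weight $|W|$. Take degree $\{S\}$ and weight $\rho$.
\end{proof}

\subsection{Induction of free protoperads}

\begin{thm}\label{thm:commute}
The map $\Ind\iota$ makes $\Ind\scrF(V)$ the free properad on $\Ind V$. Hence $\Ind\circ\scrF\cong\scrF\Val\circ\Ind$.
\end{thm}

\begin{proof}
We use Theorem~\ref{thm:ind} to identify $\Ind(X\bx Y)$ with $\Ind X\bv\Ind Y$. Let $(Q,\mu,\eta)$ be a properad, and $\epsilon:\Ind\Res Q\to Q$ the counit. Give $\Res Q$ the product $\mu'$ and the unit $\eta'$ whose adjoints are $\mu(\epsilon\bv\epsilon)$ and $\eta$.

The adjoints of $\mu'(\mu'\bx\id)$ and $\mu'(\id\bx\mu')$ are the composites of $\epsilon\bv\epsilon\bv\epsilon$ with $\mu(\mu\bv\id)$ and $\mu(\id\bv\mu)$, so they are equal. The adjoints of $\mu'(\eta'\bx\id)$ and $\mu'(\id\bx\eta')$ are both $\epsilon$. Thus $\Res Q$ is a protoperad.

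Let $P$ be a protoperad, and let $f:P\to\Res Q$ have adjoint $f^\flat=\epsilon\circ\Ind f$. The equations $f\mu_P=\mu'(f\bx f)$ and $f\eta_P=\eta'$ are adjoint to
\[
f^\flat\circ\Ind\mu_P=\mu(f^\flat\bv f^\flat)\quad\text{and}\quad f^\flat\circ\Ind\eta_P=\eta .
\]
So $f$ is a morphism of protoperads if and only if $f^\flat$ is a morphism of properads. With Theorem~\ref{thm:free}, this gives
\begin{align*}
\Hom_{\mathsf{properads}}(\Ind\scrF(V),Q)&\cong\Hom_{\mathsf{protoperads}}(\scrF(V),\Res Q)\\
&\cong\Hom(V,\Res Q)\cong\Hom(\Ind V,Q),
\end{align*}
and the composite is precomposition with $\Ind\iota$.
\end{proof}

\section{Colours on walls}\label{sec:colours}

This section is not used in the proof of the main theorem. A set of bricks is \emph{connected} if it is connected for the relation of meeting. Two sets of bricks \emph{meet} if a brick of one meets a brick of the other.

\begin{defi}[Colouring complex]
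Let $\phi$ be a partition of a wall $W$ into connected sets, called \emph{colours}. For distinct colours, write $C\to D$ if there are bricks $b\in C$ and $b'\in D$ that meet, with $b<b'$. We call $\phi$ a \emph{colouring} if this relation has no cycle; it then generates a partial order on $\phi$.

The \emph{colouring complex} is the free abelian group on the colourings of $W$, graded by the number of colours, with differential $\partial\phi=\sum\pm\phi'$. The sum is over the colourings $\phi'$ obtained by merging two colours, one of which covers the other.
\end{defi}

By (b), this order on colours is the one generated by the order of $W$. Leray specifies the signs by means of a total order on $S$; we only use $\partial^2=0$. His proof of the next theorem also isolates a minimal brick, and then uses induction and a Mayer--Vietoris argument. One filtration is enough. (For $W$ connected, colourings also index the faces of an order polytope, see \cite{Sta86,Gal24}; we do not use this.)

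\begin{thm}
If $W$ contains two bricks $b<b'$, then its colouring complex is acyclic, for any choice of signs such that $\partial^2=0$.
\end{thm}

\begin{proof}
Choose a brick $x$ that is minimal and not maximal. Let $\psi$ be a colouring in which $\{x\}$ is a colour, and let $N(\psi)\ne\varnothing$ be the set of colours that cover $\{x\}$. For $U\subseteq N(\psi)$, the members of $U$ meet $\{x\}$, and form with it a convex subset of the poset $\psi$. Merging them with $\{x\}$ therefore gives a colouring $\psi_U$.

Every colouring $\phi$ equals $\psi_U$ for a unique pair $(\psi,U)$. Indeed, the members of $U$ are pairwise incomparable, so they do not meet. Hence $\psi$ must be obtained by splitting the colour $C$ of $x$ into $\{x\}$ and the connected components $C_1,\dots,C_r$ of $C\setminus\{x\}$, and $U$ must be $\{C_1,\dots,C_r\}$. Conversely, define $\psi$ in this way. Since $\phi$ has no cycle, any cycle of $\psi$, and any path between two pieces of $C$, stays among the pieces of $C$. The arrows among these pieces are exactly the $\{x\}\to C_i$. So $\psi$ is a colouring, and each $C_i$ covers $\{x\}$.

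Filter the complex by the number of colours of $\psi$. Coarsening $\phi$ coarsens $\psi$, so each term of $\partial$ either lowers this number or keeps $\psi$. The terms of $\partial\psi_U$ that keep $\psi$ are the $\pm\psi_{U\cup\{D\}}$ with $D\in N(\psi)\setminus U$. All of them occur: $D$ meets the colour of $x$, and no colour lies between the two, since merging them creates no cycle.

The associated graded complex is thus a direct sum, over $\psi$, of complexes whose basis is the set of subsets of $N(\psi)$. Fix $D\in N(\psi)$. The subsets containing $D$ span a subcomplex, and the component of the differential from the remaining subsets to this subcomplex is the isomorphism $U\mapsto\pm(U\cup\{D\})$. So each summand is the cone of an isomorphism, and is acyclic. As the filtration is finite, the theorem follows.
\end{proof}

\begin{thebibliography}{Val09}

\bibitem[AM13]{AM13}
M.~Aguiar and S.~Mahajan, \emph{Hopf monoids in the category of species}, Contemp. Math. \textbf{585} (2013), 17--124; arXiv:1210.3120.

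\bibitem[CF69]{CF69}
P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. \textbf{85}, Springer, 1969.

\bibitem[Gal24]{Gal24}
P.~Galashin, \emph{$P$-associahedra}, Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem[Kel74]{Kel74}
G.~M.~Kelly, \emph{Doctrinal adjunction}, in Category Seminar, Lecture Notes in Math. \textbf{420}, Springer, 1974, 257--280.

\bibitem[Ler20]{Ler20}
J.~Leray, \emph{Protoperads II: Koszul duality}, J. \'Ec. polytech. Math. \textbf{7} (2020), 897--941; arXiv:1901.05654.

\bibitem[Ler22]{Ler22}
J.~Leray, \emph{Protoperads I: combinatorics and definitions}, Higher Structures \textbf{6} (2022), no.~1, 256--310; arXiv:1901.05653.

\bibitem[Sta86]{Sta86}
R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem[Val07]{Val07}
B.~Vallette, \emph{A Koszul duality for props}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4865--4943; arXiv:math/0411542.

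\bibitem[Val09]{Val09}
B.~Vallette, \emph{Free monoid in monoidal abelian categories}, Appl. Categ. Structures \textbf{17} (2009), 43--61; arXiv:math/0411543.

\bibitem[Vie86]{Vie86}
G.~X.~Viennot, \emph{Heaps of pieces, I: basic definitions and combinatorial lemmas}, in Combinatoire \'enum\'erative, Lecture Notes in Math. \textbf{1234}, Springer, 1986, 321--350.

\end{thebibliography}

\end{document}
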